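# A short proof of asymptotic normality for smooth monotone hazard estimators in the Cox model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopuhaä and Musta proved that two isotonized smooth estimators of a monotone baseline hazard are asymptotically normal at rate $n^{m/(2m+1)}$. They also proved that, up to bias, these estimators are asymptotically equivalent to those obtained by isotonizing before smoothing. We give one short proof of these results, under weaker assumptions. It rests on an elementary inequality: the error of the isotonized estimator at a point lies between errors of the unconstrained estimator at nearby points.

## 1. Introduction

A monotone baseline hazard can be estimated by smoothing and then isotonizing, or in the opposite order. Starting from either the likelihood or the Breslow estimator gives four estimators.

**Known results.** The main theorems of Lopuhaä and Musta [LM1, Theorems 3.5 and 4.3] give the normal limits of the two estimators that smooth first. Their Theorems 3.6 and 4.4 compare these with the other two. To our knowledge, the original proofs are the only ones available for the Cox model.

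Those proofs follow Groeneboom, Jongbloed and Witte [GJW]. They show that the derivative of the unconstrained estimator is uniformly consistent. They deduce that this estimator is monotone on compact intervals, and then that it coincides there with its isotonization. This takes nine lemmas, Donsker theory, and convergence rates from [LN]. The comparison theorems also need the companion paper [LM2], which uses tail bounds for inverse processes, $L_2$ bounds for isotonic estimators, and an extra moment condition.

Analogues for regression and density estimation are in [M], [VL] and [AH]. The general Kiefer–Wolfowitz theorem of [DL] handles estimators that isotonize first. As its authors note, it does not cover cumulative sum diagrams with a random abscissa, which the Cox likelihood produces.

**What is new.** Isotonization acts over distances much shorter than the bandwidth, and over such distances the noise in a kernel estimator barely changes. We turn this observation into a single proof for all four estimators.

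- A deterministic inequality (Lemma 1) replaces the derivative estimates, the monotonicity proofs and the coincidence argument.
- One bound on increments (Lemma 2), proved by symmetrization and Doob's inequality, replaces Donsker theory and the rates from [LN].
- The result needed from [LM2] is proved in a few lines (Step 3 of Section 4).

The assumptions also become weaker. The kernel need not be differentiable, smoothness and a positive derivative of the hazard are needed only locally, and the extra moment condition is dropped. We import one fact about the Cox model, which [LM1] imports too: the regression estimator is $\sqrt n$-consistent. We neither use nor reprove the exact coincidence statements of [LM1].

**Credit.** The switch relation is due to Groeneboom [G]. Integrating by parts against the gap between a diagram and its minorant is the method of [GJ] and [DL]. Doob's inequality conditional on the follow-up times is also used by Durot and Musta [DM].

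The closest precedent for Lemma 1 is [WLC, Lemma 3], which bounds an unweighted isotonic correction on a grid by an oscillation of the initial estimator. Lemma 1 is local, allows weights, and compares *errors*. The trend therefore cancels, and a crude localization suffices.

## 2. Setting and result

We observe $n$ independent copies of $(T,\Delta,Z)$, where $T=\min(X,Y)$, $\Delta=1\{X\le Y\}$ and $Z\in\mathbb R^p$. Given $Z$, the nonnegative times $X$ and $Y$ are independent and absolutely continuous, and $X$ has hazard $\lambda(t)e^{\beta_0'Z}$. Let $\tau$ be the right endpoint of the support of $T$. We assume the following.

- **(A1)** $\tau<\infty$, and $\lambda$ is nondecreasing and bounded on $[0,\tau]$.
- **(A2)** $\sup_{|\beta-\beta_0|\le\varepsilon}E\,|Z|^2e^{2\beta'Z}<\infty$ for some $\varepsilon>0$.
- **(A3)** The estimator $\hat\beta$ satisfies $\hat\beta-\beta_0=O_p(n^{-1/2})$.
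- **(A4)** The kernel $k$ is continuous, has bounded variation, and vanishes outside $(-1,1)$. Also $\int k=1$ and $\int y^jk(y)\,dy=0$ for $1\le j<m$, where $m\ge2$. The bandwidth satisfies $n^{1/(2m+1)}b\to c\in(0,\infty)$.

These hold in [LM1]. There (A1) follows from monotonicity, because the support of $X$ extends beyond $\tau$. Their $\hat\beta$ is the partial likelihood estimator, for which (A3) is due to Tsiatis [T].

Set $\lambda=0$ on $(-\infty,0)$ and $\lambda=\lambda(\tau)$ on $(\tau,\infty)$; this does not affect the observations. Write $k_b=b^{-1}k(\cdot/b)$, and for $t\in\mathbb R$ put

$$\Phi(t)=E\,e^{\beta_0'Z}1\{T\ge t\},\qquad \hat\Phi(t)=\frac1n\sum_i e^{\hat\beta'Z_i}1\{T_i\ge t\},$$

$$N(t)=\frac1n\sum_i\Delta_i1\{T_i<t\},\qquad \Lambda_n(t)=\int_{[0,t)}\frac{dN}{\hat\Phi}.$$

Thus $\Lambda_n$ is the left-continuous Breslow estimator. The function $\Phi$ is continuous, and positive on $(-\infty,\tau)$. Conditioning on $Z$ gives $EN(t)=\int_0^t\lambda\Phi$.

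A *diagram* is a pair $(W,V)$ of bounded functions on a compact interval $D$, with $W$ continuous. Its *minorant* is the greatest convex function $\Gamma$ on $W(D)$ such that $\Gamma\circ W\le V$. Its *slope* $g(t)$ is the left derivative of $\Gamma$ at $W(t)$.

We treat two cases together:

| Case | $V$ | $Q$ | $q$ |
|---|---|---|---|
| L (likelihood) | $N$ | $\hat\Phi$ | $\Phi$ |
| B (Breslow) | $\Lambda_n$ | $1$ | $1$ |

In both cases $dV=Q\,d\Lambda_n$. Put $W(t)=\int_0^tQ$, $W_b=k_b*W$ and $V_b=k_b*V$. The functions $W_b$ and $V_b$ are continuously differentiable, and $V_b'/W_b'$ is the *unconstrained estimator*. The four estimators are as follows.

- The maximum smoothed likelihood estimator $\hat\lambda^{MS}$ is the slope of $(W_b,V_b)$ in case L on $[0,\hat\tau]$, where $\hat\tau=\sup\{t:W_b'(t)>0\}\le\tau+b$. Section 5.1 covers its definition as a maximizer.
- The isotonized smoothed Breslow estimator $\hat\lambda^{GS}$ is the slope of $(W_b,V_b)$ in case B on $[0,\tau^*]$, for a fixed $\tau^*<\tau$.
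- The smoothed maximum likelihood estimator $\hat\lambda^{SM}$ is $k_b*g$, where $g$ is the slope of $(W,V)$ in case L on $[T_{(1)},T_{(n)}]$.
- The smoothed Grenander estimator $\hat\lambda^{SG}$ is $k_b*g$, where $g$ is the slope of $(W,V)$ in case B on $[0,T_{(n)}]$.

Put $r=n^{-m/(2m+1)}$ and

$$\mu_q=\frac{(-c)^m}{m!}\,\frac{(\lambda q)^{(m)}-\lambda q^{(m)}}{q}\int y^mk(y)\,dy .$$

**Theorem.** *Assume (A1)–(A4). Let $I\subset(0,\tau)$ be a compact interval and let $x\in I$. Suppose that $\lambda$ is $C^m$ with $\lambda'>0$ near $I$. For $\hat\lambda^{MS}$ suppose also that $\Phi$ is $C^m$ near $I$, and for $\hat\lambda^{GS}$ that $\max I<\tau^*$. Define*

$$S_n=\frac1{\Phi(x)}\int k_b(x-u)\,d(N-EN)(u),\qquad \sigma^2=\frac{\lambda(x)}{c\,\Phi(x)}\int k^2 .$$

*Then $S_n/r\to\mathcal N(0,\sigma^2)$ in distribution, and each of the four estimators satisfies*

$$\hat\lambda(x)=\lambda(x)+r\mu+S_n+o_p(r). \tag{1}$$

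*Here $\mu=\mu_\Phi(x)$ for $\hat\lambda^{MS}$, and $\mu=\mu_1(x)$ for the other three. Moreover, $\hat\lambda^{MS}$ and $\hat\lambda^{GS}$ satisfy*

$$\sup_I|\hat\lambda-\lambda|=O_p(b^{-1}n^{-1/2}). \tag{2}$$

*The conclusions for $\hat\lambda^{MS}$ and $\hat\lambda^{GS}$ also hold for the corresponding unconstrained estimators.*

In particular, $n^{m/(2m+1)}(\hat\lambda(x)-\lambda(x))\to\mathcal N(\mu,\sigma^2)$. Together with (2), this gives Theorems 3.5 and 4.3 of [LM1], where $\lambda\Phi$ is called $h$. Subtracting two instances of (1) gives their Theorems 3.6 and 4.4.

The statement of [LM1, Theorem 3.5] omits the hypothesis $\lambda'>0$, but its proof uses it through their Corollary 3.3. Section 5.2 shows that the statement is false without it.

## 3. Three lemmas

Fix a compact interval $J$ with $I$ in its interior, small enough that the hypotheses on $I$ also hold for $J$. Let $\kappa=\min_J\lambda'>0$. We write "w.h.p." for "with probability tending to one".

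Minimizers are taken over the domain of the diagram. They exist because $V$ is lower semicontinuous and $W,W_b,V_b$ are continuous.

### 3.1. Comparing errors

In any diagram, suppose that $t$ minimizes $V-aW$. The line of slope $a$ through $(W(t),V(t))$ then lies below the diagram, so

$$\Gamma(w)\ge V(t)+a\,(w-W(t)),\quad\text{with equality at }w=W(t). \tag{3}$$

If $W$ is strictly increasing between $s$ and $t$, this gives the switch relation

$$s<t\ \Rightarrow\ g(s)\le a,\qquad\quad s>t\ \Rightarrow\ g(s)\ge a. \tag{4}$$

Let $\epsilon=V_b'/W_b'-\lambda$ be the error of the unconstrained estimator.

**Lemma 1.** *Let $g$ be the slope of $(W_b,V_b)$ on $D$, and let $[x-\delta,x+\delta]\subset J\subset D$. Suppose that*

*(i) $W_b'>0$ and $|\epsilon|<\kappa\delta/2$ on $J$;*

*(ii) whenever $|z|<\kappa\delta/2$, the function $V_b-(\lambda(x)+z)W_b$ has a minimizer in the interior of $J$.*

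*Then*

$$\min_{|t-x|\le\delta}\epsilon(t)\ \le\ g(x)-\lambda(x)\ \le\ \max_{|t-x|\le\delta}\epsilon(t).$$

*Proof.* Take $z$ strictly between $-\kappa\delta/2$ and the minimum on the left, and let $t$ be the minimizer in (ii). The derivative vanishes at $t$, which means that

$$\lambda(t)-\lambda(x)=z-\epsilon(t).$$

The right side is less than $\kappa\delta$ in absolute value, so $|t-x|<\delta$. By the choice of $z$, the right side is then negative, so $t<x$. Now (4) gives $g(x)\ge\lambda(x)+z$. Let $z$ increase to the minimum. The upper bound is symmetric. ∎

### 3.2. The noise

Define the residual

$$R(t)=V(t)-\int_0^t\lambda Q,$$

written $R_L$ or $R_B$ when the case matters. Where $\hat\Phi>0$, we have $dR_B=dR_L/\hat\Phi$.

For a function $F$ of bounded variation and an interval $U$, let $\omega_F(U,\eta)$ be the supremum of $|\int_AdF|$ over intervals $A\subset U$ of length at most $\eta$. Put $\omega_F(U)=\omega_F(U,|U|)$. If $\phi$ vanishes outside $U$ and has total variation $\mathrm{TV}(\phi)$ on $\mathbb R$, integration by parts gives

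$$\Big|\int\phi\,dF\Big|\le \mathrm{TV}(\phi)\,\omega_F(U). \tag{5}$$

Common jumps are allowed. To see this, write $\phi$ as a difference of nondecreasing functions with values in $[0,\mathrm{TV}(\phi)/2]$, and integrate over their upper level sets in $U$, which are intervals.

**Lemma 2.** *We have $\sup_{\mathbb R}|\hat\Phi-\Phi|=O_p(n^{-1/2})$. Fix $\tau'<\tau$; in case L, $\tau'=\tau$ is also allowed. For nonrandom intervals $U\subset[0,\tau']$ and lengths $1/n\le\eta\le|U|$, both possibly depending on $n$,*

$$\omega_R(U,\eta)=O_p\big(n^{-1/2}(|U|\eta)^{1/4}\big).$$

*Proof.* Let $(T_i,\zeta_i)$ be i.i.d. and $j\in\{2,4\}$. There is an absolute constant $C$ such that, with $A$ ranging over intervals,

$$E\sup_A\Big|\sum_i\big(\zeta_i1\{T_i\in A\}-E\,\zeta_i1\{T_i\in A\}\big)\Big|^j\le C\,E\Big(\sum_i\zeta_i^2\Big)^{j/2}. \tag{6}$$

Indeed, symmetrization bounds the left side by $2^jE\sup_A|\sum_i s_i\zeta_i1\{T_i\in A\}|^j$, with independent random signs $s_i$. Condition on the data and order the terms by $T_i$. Each sum is then a difference of two partial sums of independent centered variables. Doob's inequality and the conditional bound $E(\sum s_i\zeta_i)^j\le3(\sum\zeta_i^2)^{j/2}$ give (6).

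Take $j=2$ and $\zeta_i=e^{\beta_0'Z_i}$, which is square integrable by (A2). This proves the first claim with $\beta_0$ in place of $\hat\beta$. If $\hat\beta$ lies in a small fixed cube centered at $\beta_0$, with vertices $v$, then

$$|e^{\hat\beta'Z_i}-e^{\beta_0'Z_i}|\le|\hat\beta-\beta_0|\sum_v|Z_i|e^{v'Z_i}.$$

The average of these bounds is $O_p(n^{-1/2})$ by (A2) and (A3). The first claim follows.

Next, cover $U$ by at most $2|U|/\eta$ intervals of length $2\eta$, so that every subinterval of $U$ of length at most $\eta$ lies in one of them. The number of uncensored observations in each is binomial with mean $O(n\eta)$, so its second moment is $O(n^2\eta^2)$. Apply (6) with $j=4$ to the indicators of these observations, and sum over the cover:

$$E\,\omega_{N-EN}(U,\eta)^4=O\Big(\frac{|U|}{\eta}\cdot\frac{n^2\eta^2}{n^4}\Big)=O\Big(\frac{|U|\eta}{n^2}\Big).$$

Now $dR_L=d(N-EN)+\lambda(\Phi-\hat\Phi)\,dt$. The last term contributes $O_p(\eta n^{-1/2})$, which is within the claimed bound. This settles case L.

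For case B, apply (5) with $\phi=1_A/\hat\Phi$. Since $\hat\Phi$ is monotone, this gives $\omega_{R_B}(U,\eta)\le2\,\omega_{R_L}(U,\eta)/\hat\Phi(\tau')$, and $1/\hat\Phi(\tau')=O_p(1)$. ∎

### 3.3. Locating minimizers

W.h.p. each of the four domains contains a fixed neighborhood of $J$. This is because $\lambda\Phi>0$ near $J$, and $k_b*\hat\Phi\to\Phi$ uniformly there, in probability.

**Lemma 3.** *Uniformly in $u\in J$, all minimizers of $V-\lambda(u)W$ are $u+O_p(n^{-1/4})$, and all minimizers of $V_b-\lambda(u)W_b$ are $u+o_p(1)$.*

*Proof.* The function $\psi_u(t)=\int_0^t(\lambda-\lambda(u))q$ is nonincreasing before $u$ and nondecreasing after $u$. Since $\lambda'$ and $q$ are bounded away from zero near $J$, there is $\gamma>0$ with

$$\psi_u(t)-\psi_u(u)\ge\gamma(t-u)^2\qquad(u\in J,\ 0\le t\le\tau+1).$$

So a function uniformly within $\rho$ of $\psi_u$ has its minimizers within $\sqrt{2\rho/\gamma}$ of $u$.

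By Lemma 2, $V-\lambda(u)W$ is within $O_p(n^{-1/2})$ of $\psi_u$, on $[-1,\tau+1]$ in case L and on $[-1,\tau']$ in case B. The $\psi_u$ are uniformly Lipschitz. Taking $\tau'>\tau^*$, it follows that $V_b-\lambda(u)W_b$ is within $O_p(n^{-1/2}+b)$ of $\psi_u$ on its domain.

It remains to exclude minimizers beyond $\tau'$ in the unsmoothed case B. Choose $\tau'>\max J$ so close to $\tau$ that $\lambda(\tau)(\tau-\tau')<\gamma(\tau'-\max J)^2$. As $\Lambda_n$ is nondecreasing, $\Lambda_n(t)-\lambda(u)t$ can fall by at most $\lambda(\tau)(\tau-\tau')$ after $\tau'$. So w.h.p. it stays above its value at $u$, for all $u\in J$. ∎

## 4. Proof of the theorem

Put $\delta=n^{-2/9}$. All that matters is that $n^{-1/4}\ll\delta\ll b$. Let $U=[x-2b,x+2b]$. Since $nbr^2\to c$, Lemma 2 gives

$$\omega_R(U)=O_p(br),\qquad\omega_R(U,\delta)=o_p(br). \tag{7}$$

Note also that $n^{-1/2}=o(r)$ and $\mathrm{TV}(k_b)=O(1/b)$. Define the smoothed noise

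$$\xi(t)=\int k_b(t-u)\,dR(u)=\int R(t-y)\,dk_b(y).$$

### Step 1. The Gaussian term

The variable $S_n/r$ is the centered sum of the i.i.d. variables $\Delta_ik_b(x-T_i)/(nr\Phi(x))$. These are bounded by $O(1/(nbr))=o(1)$, and their total variance is

$$\frac{1}{nbr^2\Phi(x)^2}\Big(\int k(y)^2(\lambda\Phi)(x-by)\,dy+O(b)\Big)\to\sigma^2 .$$

Lindeberg's theorem gives $S_n/r\to\mathcal N(0,\sigma^2)$.

We claim that in both cases

$$\xi(x)/q(x)=S_n+o_p(r). \tag{8}$$

In case L, $\xi_L(x)/\Phi(x)-S_n$ equals $k_b*\{\lambda(\Phi-\hat\Phi)\}(x)/\Phi(x)$, which is $O_p(n^{-1/2})$. In case B,

$$\xi_B(x)-\frac{\xi_L(x)}{\Phi(x)}=\int k_b(x-u)\Big\{\frac1{\hat\Phi(u)}-\frac1{\Phi(x)}\Big\}\,dR_L(u).$$

The factor in braces is monotone and uniformly $o_p(1)$ on $U$. The integrand therefore has total variation $o_p(1/b)$, and the integral is $o_p(r)$ by (5) and (7). This proves (8).

### Step 2. Smoothing first

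We have $W_b'=k_b*Q$ and $V_b'=k_b*(\lambda Q)+\xi$. Replacing $Q$ by $q$ in the two convolutions costs $O_p(n^{-1/2})$. Taylor's formula for $q$ and $\lambda q$ then gives, uniformly on $J$,

$$W_b'=q+o_p(1),\qquad \epsilon=\frac{V_b'-\lambda W_b'}{W_b'}=\frac{r\,q\,\mu_q+\xi+o_p(r)}{q+o_p(1)}. \tag{9}$$

By (5) and Lemma 2, $\sup_J|\xi|=O_p(b^{-1}n^{-1/2})$. Since $r=O(b^{-1}n^{-1/2})$, it follows that

$$\sup_J|\epsilon|=O_p(b^{-1}n^{-1/2})=o_p(\delta). \tag{10}$$

For $|t-x|\le\delta$, the second formula for $\xi$ and (7) give

$$|\xi(t)-\xi(x)|\le \mathrm{TV}(k_b)\,\omega_R(U,\delta)=o_p(r).$$

Combining this with (8), (9) and the continuity of $q$ and $\mu_q$, we get

$$\epsilon(t)=r\mu_q(x)+S_n+o_p(r)\quad\text{uniformly in }|t-x|\le\delta. \tag{11}$$

Equations (10) and (11) prove the claims for the unconstrained estimators.

W.h.p. Lemma 1 applies at all points of $I$ simultaneously. Condition (i) follows from (9) and (10). For (ii), if $s\in I$ and $|z|<\kappa\delta/2$, then $\lambda(s)+z=\lambda(u)$ for some $u$ within $\delta/2$ of $s$, and Lemma 3 applies.

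Lemma 1 now turns (10) into (2), and (11) into (1), for both $\hat\lambda^{MS}$ and $\hat\lambda^{GS}$. This proves the two main theorems of [LM1].

### Step 3. Isotonizing first

Let $\Gamma$ and $g$ be the minorant and slope of $(W,V)$, and put $G=V-\Gamma\circ W\ge0$. For $|u-x|\le b$, let $t$ minimize $V-\lambda(u)W$. By Lemma 3, w.h.p. $|t-u|\le\delta$ for all such $u$. By (3),

$$G(u)\le V(u)-V(t)-\lambda(u)\{W(u)-W(t)\}=R(u)-R(t)+\int_t^u(\lambda-\lambda(u))Q .$$

The last integral is nonpositive for either order of $t$ and $u$, because $\lambda$ is nondecreasing. Hence

$$0\le G\le\omega_R(U,\delta)=o_p(br)\quad\text{on }[x-b,x+b].$$

On $U$ we have $dG=Q\,(d\Lambda_n-g\,du)$, and $1/Q$ is monotone and $O_p(1)$. So (5) gives

$$\int k_b(x-u)\,d\Lambda_n(u)-(k_b*g)(x)=\int\frac{k_b(x-u)}{Q(u)}\,dG(u)=O_p(1/b)\,o_p(br)=o_p(r).$$

The first term on the left is the unconstrained estimator of case B. By (11) it equals $\lambda(x)+r\mu_1(x)+S_n+o_p(r)$. This proves (1) for $\hat\lambda^{SM}$ and $\hat\lambda^{SG}$, and completes the proof. ∎

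## 5. Two points about the statement

### 5.1. The definition as a maximizer

In [LM1], $\hat\lambda^{MS}$ is introduced as the nondecreasing maximizer of the smoothed log-likelihood

$$\ell(g)=\int_D(V_b'\log g-W_b'\,g)$$

in case L, and is then identified with the slope. We need not rely on that identification. Our proof uses the definition of $\hat\lambda^{MS}$ only through (4), with $t\in J$ and $a>0$. We check that w.h.p. every maximizer has this property.

The domain $D$ may be $[0,\hat\tau]$ or $[0,\tau+b]$, beyond which the integrand vanishes. Lemma 3 holds for both. The competitors are the nondecreasing $g\ge0$ for which both terms are integrable.

W.h.p., $W_b(s)-W_b(t)$ has the sign of $s-t$ for all $s\in D$ and $t\in J$. Indeed, $W_b'>0$ near $J$, and $W_b$ converges uniformly in probability to $\int_0^{\cdot}\Phi$.

Let $g$ maximize $\ell$, and let $t\in J$ minimize $V_b-aW_b$. Define the competitor $g^*$ to be $\min(g,a)$ before $t$ and $\max(g,a)$ from $t$ on. Let $s_\alpha=\inf\{s:g(s)>\alpha\}$, with $\inf\emptyset=\max D$, and define $s_\alpha^*$ likewise from $g^*$. Fubini's theorem gives

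$$\ell(g^*)-\ell(g)=\int_0^\infty\big[(V_b-\alpha W_b)(s_\alpha)-(V_b-\alpha W_b)(s^*_\alpha)\big]\frac{d\alpha}{\alpha}.$$

If $\alpha\ne a$ and $s_\alpha^*\ne s_\alpha$, then $s_\alpha^*=t$ and $(a-\alpha)(s_\alpha-t)>0$. By the choice of $t$, the bracket is then at least

$$(a-\alpha)\{W_b(s_\alpha)-W_b(t)\}>0.$$

Maximality forces $s_\alpha^*=s_\alpha$ for almost every $\alpha$, so $g^*=g$ almost everywhere. Since $g$ is monotone, (4) follows.

### 5.2. The hypothesis $\lambda'>0$ cannot be dropped

Take $m=2$, a smooth symmetric kernel $k\ge0$, a bounded nondegenerate scalar covariate, and censoring uniform on $[0,1]$. Let $x=1/2$ and $\lambda(t)=1+(t-x)^5$. Then $\lambda$ is strictly increasing, $\lambda$ and $\Phi$ are smooth on $[0,1]$, and $\sigma^2>0$. Since $k\ge0$, relation (4) holds on the whole domain.

Fix $\theta>0$, and put $z=\theta n^{-2/5}$ and $\eta=(z/2)^{1/5}\gg b$. By Lemma 2, in case L the function $V_b-(1+z)W_b$ is uniformly within $O_p(n^{-1/2})$ of a function with derivative $k_b*\{(\lambda-1-z)\Phi\}$. On $[0,x+\eta-b]$, this derivative is at most $-z\Phi(x+\eta)/2$.

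Since $z\eta\asymp n^{-12/25}\gg n^{-1/2}$, w.h.p. every minimizer exceeds $x$. By (4), $\hat\lambda^{MS}(x)\le1+z$.

Similarly, $k_b*\{(\lambda-1+z)\Phi\}$ is nonnegative after $x-\eta+b$, and at least $z\Phi(x+b)/2$ on $[x-\eta+b,x]$. Hence w.h.p. $\hat\lambda^{MS}(x)\ge1-z$.

As $\theta$ was arbitrary, $n^{2/5}(\hat\lambda^{MS}(x)-\lambda(x))\to0$ in probability. The nondegenerate normal limit therefore fails.
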